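\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eul}{{\rm e}}
\newcommand{\sm}{\setminus}
\newcommand{\In}{\subseteq}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\bad}{bad}

\title{The exact degree threshold for Euler tours in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

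\begin{document}

\begin{abstract}\noindent
For every $k\ge3$ and all large $n$, we determine the minimum codegree which forces a tight Euler tour in an $n$-vertex $k$-uniform hypergraph whose vertex degrees are divisible by~$k$. It is $\lfloor (n-k)/2\rfloor+1$ if $k\ge4$, and $\lfloor 2n/3\rfloor-2$ if $k=3$. For $k\ge4$, this proves a conjecture of Glock, Joos, K\"uhn and Osthus in an exact form. We also show that the quasirandomness assumption in their theorem on Euler tours can be dropped, as long as any two $(k-1)$-sets (any three, if $k=3$) have linearly many common neighbours.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph has an Euler tour as soon as all its degrees are even. No such criterion can be expected for hypergraphs, as it is NP-complete to decide whether a $3$-uniform hypergraph has a tight Euler tour~\cite{LNR}. One can still ask how dense a hypergraph must be before divisibility becomes the only obstruction. In this paper we answer this question exactly, with density measured by the minimum codegree. Related work is discussed in Section~\ref{sec:related}.

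\subsection{Minimum degree thresholds}
Let $G$ be a $k$-graph, that is, a $k$-uniform hypergraph. A \emph{(tight) Euler tour} of $G$ is a cyclic sequence of $e(G)$ vertices whose sets of $k$ consecutive terms are precisely the edges of~$G$. Each occurrence of a vertex accounts for $k$ edges, so a tour can only exist if all vertex degrees are divisible by~$k$. In this case we call $G$ \emph{divisible}. A \emph{neighbour} of a $(k-1)$-set $S$ is a vertex which forms an edge with~$S$, and $\delta(G)$ is the least number of neighbours of a $(k-1)$-set.

Chung, Diaconis and Graham~\cite{CDG} conjectured that every large divisible complete $k$-graph has an Euler tour. This was proved by Glock, Joos, K\"uhn and Osthus~\cite{GJKO}, who went on to propose the following.

\begin{conj}[Glock, Joos, K\"uhn, Osthus~\cite{GJKO}]\label{conj}
Let $k\ge3$ and $\eps>0$. If $n$ is large enough, then every divisible $k$-graph $G$ on $n$ vertices with $\delta(G)\ge(1/2+\eps)n$ has a tight Euler tour.
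\end{conj}

Piga and Sanhueza-Matamala~\cite{PS} disproved the case $k=3$. They showed that $\delta(G)\ge(2/3+o(1))n$ suffices for $3$-graphs, and that $\delta(G)\ge 2n/3-5$ does not when $18\mid n$. Lo, Piga and Sanhueza-Matamala~\cite{LPS} extended the upper bound $(2/3+o(1))n$ to all~$k$. For each $k\ge4$, this left the threshold somewhere between $n/2$ and $2n/3$. We show that $k=3$ is the only exception to Conjecture~\ref{conj}, and we find the exact threshold in every uniformity. Let
$$\delta_k(n):=\begin{cases}\lfloor 2n/3\rfloor-2&\text{if }k=3,\\ \lfloor (n-k)/2\rfloor+1&\text{if }k\ge4.\end{cases}$$

\begin{theorem}\label{thm:exact}
For every $k\ge3$ there exists $n_0$ such that the following holds for all $n\ge n_0$. Every divisible $k$-graph $G$ on $n$ vertices with $\delta(G)\ge\delta_k(n)$ has a tight Euler tour. On the other hand, there is a divisible $k$-graph $G$ on $n$ vertices with $\delta(G)=\delta_k(n)-1$ which has none.
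\end{theorem}

By \cite[Theorem~1.5]{LPS}, the asymptotic codegree thresholds for Euler tours and for decompositions into tight cycles coincide. So Theorem~\ref{thm:exact} also implies that, for $k\ge4$, every divisible $k$-graph $G$ with $\delta(G)\ge(1/2+o(1))n$ can be decomposed into tight cycles.

\subsection{Tight Euler tours in well-connected hypergraphs}
A $k$-graph on $n$ vertices is \emph{$(c,h,p)$-typical} if, for each $j\le h$, any $j$ distinct $(k-1)$-sets have $(1\pm c)p^jn$ common neighbours. The main theorem of~\cite{GJKO} states that large divisible $(c,h,p)$-typical $k$-graphs have Euler tours, provided that $c$ is small and $h$ is large in terms of $k$ and~$p$. We show that one can take any $c<1$ and $h\le3$, and that only the lower bound on common neighbourhoods is needed.

\begin{theorem}\label{thm:common}
For all $k\ge3$ and $\alpha>0$ there exists $n_0$ such that the following holds. Let $h:=3$ if $k=3$ and $h:=2$ otherwise. Let $G$ be a divisible $k$-graph on $n\ge n_0$ vertices in which any $h$ sets of size $k-1$ have at least $\alpha n$ common neighbours. Then $G$ has a tight Euler tour.
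\end{theorem}

The examples in Theorem~\ref{thm:exact} show that $h$ cannot be decreased for any~$k$. For $k\ge4$, both theorems are consequences of a single criterion. The \emph{link graph} $G(R)$ of a $(k-2)$-set $R$ is the graph on $V(G)\sm R$ in which $xy$ is an edge if $R\cup\{x,y\}$ is an edge of~$G$.

\begin{theorem}\label{thm:links}
For all $k\ge4$ and $\alpha>0$ there exists $n_0$ such that the following holds. Let $G$ be a divisible $k$-graph on $n\ge n_0$ vertices. Suppose that all link graphs of $G$ are $\alpha n$-edge-connected, and that at least $\alpha n^{k-2}$ of them are not bipartite. Then $G$ has a tight Euler tour.
\end{theorem}

Here is an outline of the proof. Once we choose an ordering of an edge, it becomes an arc from its first $k-1$ vertices to its last $k-1$ vertices. We look for orderings which make the resulting digraph balanced and connected. Random orderings give a nearly balanced digraph, and the task is to remove the error. The obstructions to this are functions on ordered $(k-1)$-sets whose increment along an edge does not depend on the ordering. We classify these functions, allowing a few exceptional edges. For $k\ge4$ they all come from vertex degrees, while for $k=3$ there may be one more. A Fourier argument then lets us reorder a small random set of edges so that the error becomes divisible by a constant~$M$ and sums to zero on each class of a bounded partition. Errors of this kind are removed by a network of small gadgets which was set aside at the start. We do not use any theorem on the existence of designs.

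\subsection{Related research and open questions}\label{sec:related}
The proofs in \cite{GJKO,LPS,PS} first decompose most of the hypergraph into tight cycles, using the $F$-design theorem of~\cite{GKLO} or iterative absorption, and then merge these cycles. Our point of view is closer to the transition graphs of Jackson~\cite{Jackson} and Hurlbert~\cite{Hurlbert}, and to the tour-trail decompositions of~\cite{LPS,PS}. The additional obstruction for $k=3$ was discovered by Piga and Sanhueza-Matamala~\cite{PS}, and our two extremal examples are refinements of those in~\cite{PS} and~\cite{GJKO}. The hypothesis of Theorem~\ref{thm:common} with $h=2$ was used by Joos and K\"uhn~\cite{JK} to find fractional cycle decompositions.

Several of our tools have precedents elsewhere. Octahedra were used to construct integral designs by Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson}. Fourier inversion was used to construct designs by Kuperberg, Lovett and Peled~\cite{KLP}. The transport of information between adjacent edges in Section~\ref{sec:rigid} is in the spirit of Joswig's projectivities~\cite{Joswig}. Normalising a function at one vertex, and summing over functions according to the number of edges which violate them, are ideas familiar from the work of Linial and Meshulam~\cite{LM}.

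Our method gives no control over how a tour splits into cycles. In particular, we do not determine the exact threshold for decompositions into tight cycles. It also remains open whether, for $k\ge4$, the threshold for decompositions into tight cycles of a fixed length $\ell$ tends to $1/2$ as $\ell\to\infty$. The fractional version of this is true~\cite{JK}. Finally, it would be interesting to know how slowly the common neighbourhoods in Theorem~\ref{thm:common} may grow with~$n$.

\section{Proof}\label{sec:proof}

Throughout, $k\ge3$ and $\alpha>0$ are fixed, $G$ is a $k$-graph with vertex set $V$, and $n:=|V|$ is sufficiently large. Constants, including those implicit in $O(\cdot)$ and $\Omega(\cdot)$, depend only on $k$, $\alpha$ and any other parameters declared to be fixed. We identify $G$ with its edge set, and we write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\sm\{x\}$.

\subsection{Orientations}
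A \emph{tuple} is a sequence of $k-1$ distinct vertices. Let $T$ be the set of tuples, and let $[S]\in\bZ^T$ be the unit vector of $S\in T$. We apply set notation to sequences in the obvious way. An \emph{arc} of an edge $e$ is an ordering $a=v_1\dots v_k$ of~$e$. Its \emph{ends} are $v_1$ and $v_k$, its \emph{tail} is $v_1\dots v_{k-1}$ and its \emph{head} is $v_2\dots v_k$. Put
$$\partial a:=[v_2\dots v_k]-[v_1\dots v_{k-1}].$$
The $k$ cyclic rotations of an arc form a directed cycle on $T$, so
\begin{equation}\label{eq:rot}
\sum\nolimits_{b}\partial b=0,\quad\text{where $b$ runs over the rotations of any given arc.}
\end{equation}
An \emph{orientation} $\sigma$ of a set of edges assigns an arc $\sigma(e)$ to each of them, and $\partial\sigma:=\sum_e\partial\sigma(e)$. An Euler tour of $G$ gives an orientation of $G$ with $\partial\sigma=0$. Conversely, suppose that $\partial\sigma=0$ and that the arcs $\sigma(e)$ form a weakly connected digraph on~$T$. Then this digraph has a directed Euler circuit, which spells out an Euler tour of~$G$.

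Let $A$ be an abelian group and $\vp\colon T\to A$. We extend $\vp$ linearly to~$\bZ^T$. An edge $e$ is \emph{good} (for~$\vp$) if $\vp(\partial a)$ has the same value $f(e)$ for all arcs $a$ of~$e$. In this case $kf(e)=0$ by~\eqref{eq:rot}. The other edges are \emph{bad}, and $\bad(\vp)$ is their number. We call $\vp$ \emph{trivial} if
$$\vp(v_1\dots v_{k-1})=c+\sum_{i=1}^{k-1}i\,g(v_i)$$
for some $c\in A$ and some $g\colon V\to A$ with $kg=0$. For such a function, every edge is good, with $f(e)=-\sum_{v\in e}g(v)$. Hence adding a trivial function does not change which edges are bad. Moreover,
\begin{equation}\label{eq:triv}
\vp(\partial\sigma)=0\quad\text{if $\vp$ is trivial, $G$ is divisible and $\sigma$ is an orientation of $G$.}
\end{equation}

Given $\tau\colon T\to\bZ_k$, we call $\vp$ \emph{$\tau$-trivial} if $\vp=\vp_0+\tau\lambda$ for some trivial $\vp_0$ and some $\lambda\in A$ with $k\lambda=0$. We say that $G$ is \emph{$(\alpha,\tau)$-rigid} if $\delta(G)\ge\alpha n$ and, for every abelian group~$A$, every $\vp\colon T\to A$ with $\bad(\vp)\le n^{3/2}$ differs from some $\tau$-trivial function on at most $\bad(\vp)/(\alpha n)$ tuples. We will take $\tau=0$, except in the case $k=3$ of Theorem~\ref{thm:exact}. All our existence results will be derived from the following theorem.

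\begin{theorem}\label{thm:rigid}
Suppose that $G$ is divisible and $(\alpha,\tau)$-rigid, and that $\tau(\partial\sigma)=0$ for some orientation $\sigma$ of~$G$. If $k=3$, suppose also that any two pairs have at least $\alpha n$ common neighbours. Then $G$ has a tight Euler tour.
\end{theorem}

\subsection{Rigidity for $k\ge4$}\label{sec:rigid}

\begin{lemma}\label{lem:links}
Let $k\ge4$. Suppose that all link graphs of $G$ are $\alpha n$-edge-connected, and that at least $\alpha n^{k-2}$ of them are not bipartite. Then $G$ is $(\alpha/(2\,k!),0)$-rigid.
\end{lemma}

\begin{proof}
Clearly $\delta(G)\ge\alpha n$. Let $\vp\colon T\to A$ with $t:=\bad(\vp)\le n^{3/2}$. Let $X$ be the union of all $(k-2)$-sets which lie in at least $\alpha n/2$ bad edges, so $|X|=O(\sqrt n)$. For each $(k-2)$-set $R\not\In X$, the good edges form a connected spanning subgraph of $G(R)$. Also, each $(k-1)$-set which is not contained in $X$ lies in at least $\alpha n/2$ good edges. Call two edges \emph{adjacent} if they share $k-1$ vertices. We claim the following.
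\begin{enumerate}[label=$(\ast)$]
\item If $|P|\le k-2$ and $P\not\In X$, then any two good edges containing $P$ are joined by a sequence of good edges containing $P$ in which consecutive edges are adjacent.
\end{enumerate}
Indeed, we can pass between any two $(k-1)$-sets containing $P$ by exchanging one vertex outside $P$ at a time. An exchange from $R+x$ to $R+y$ can be realised by a path of good edges from $x$ to $y$ in $G(R)$, because $P\In R$.

\step{Step 1: tied pairs.}
For an arc $a$, let $\psi(a)$ be the value of $\vp$ at its tail. Suppose that $a$ is an arc of a good edge~$e$, with $w$ in position~$i$. Rotating $a$ until $w$ comes last increases $\psi$ by $if(e)$, and the resulting tail does not involve~$w$. Hence, if $e'=e-w+w'$ is also good and $a'$ arises from $a$ by replacing $w$ with~$w'$, then
\begin{equation}\label{eq:transport}
\psi(a')-\psi(a)=i\,(f(e)-f(e')).
\end{equation}
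We say that distinct vertices $x,y$ of a good edge $e$ are \emph{tied in $e$} if there is $\lambda_e(x,y)\in A$ with $k\lambda_e(x,y)=0$ and the following property: whenever $x$ and $y$ occupy positions $i$ and $j$ of an arc of~$e$, exchanging them increases $\psi$ by $(i-j)\lambda_e(x,y)$. This element is unique, and $\lambda_e(y,x)=-\lambda_e(x,y)$. We also regard $x$ as tied to itself, with $\lambda_e(x,x):=0$.

Let $x,y,z$ occupy distinct positions $i,j,l$, and let $y$ be tied to both $x$ and~$z$. We can exchange $x$ and $z$ by exchanging $x$ with $y$, then $y$ with $z$, and then $x$ with~$y$. This increases $\psi$ by $(i-j)\lambda_e(x,y)+(i-l)\lambda_e(y,z)+(j-l)\lambda_e(x,y)$. So being tied in $e$ is an equivalence relation, and
\begin{equation}\label{eq:add}
\lambda_e(x,z)=\lambda_e(x,y)+\lambda_e(y,z).
\end{equation}
If $e$ and $e'=e-w+w'$ are good, then by \eqref{eq:transport} the bijection $e\to e'$ which fixes $e-w$ maps tied pairs to tied pairs. Moreover, $\lambda_{e'}(x,y)=\lambda_e(x,y)$ for tied $x,y\in e-w$. Now we apply $(\ast)$ with $P=\{x,y\}$, which is possible as $k\ge4$. It shows that, if $x\notin X$, then neither the property that $x$ and $y$ are tied nor the value $\lambda(x,y):=\lambda_e(x,y)$ depends on the good edge $e\supseteq\{x,y\}$.

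\step{Step 2: finding one tied pair.}
Only $O(n^{3/2})$ sets of size $k-2$ lie in a bad edge. So there is a $(k-2)$-set $R$ which lies in no bad edge and for which $G(R)$ is not bipartite. Fix $x\notin X\cup R$. As $G(R)$ is connected, it has a closed walk $x_0x_1\dots x_\ell$ of odd length with $x_0=x_\ell=x$. Put $x_{\ell+1}:=x_1$ and $e_q:=R+x_q+x_{q+1}$, so that $e_\ell=e_0$. Take an arc of $e_0$ with $x_0,x_1$ in positions $i,j$. For $q=1,\dots,\ell$ in turn, replace $x_{q-1}$ with $x_{q+1}$. As $\ell$ is odd, the overall effect is to exchange $x_0$ and~$x_1$. By~\eqref{eq:transport}, $\psi$ increases by $i\mu+j\mu'$, where $\mu$ and $\mu'$ are the sums of $f(e_{q-1})-f(e_q)$ over odd and even $q$, respectively. Since $\mu+\mu'=0$ and $k\mu=0$, the vertices $x$ and $x_1$ are tied in~$e_0$.

\step{Step 3: all pairs are tied.}
Let $C$ be the set of vertices in $V-x$ which are tied to~$x$, and let $C':=V\sm(C+x)$. By $(\ast)$ with $P=\{x\}$, all good edges containing $x$ have the same number $m\ge1$ of vertices in~$C$. Suppose that $m<k-1$, and choose $y\in e_0\cap C$. The set $e_0-y$ lies in at least $\alpha n/2$ good edges, and each of them must add a vertex of~$C$. So $|C|\ge\alpha n/2$, and in the same way $|C'|\ge\alpha n/2$. A good edge containing $x$ and $k-2$ vertices of $C$ now shows that $m\ge k-2\ge2$. A good edge containing $x$ and $k-2$ vertices of $C'$ shows that $m\le1$, a contradiction.

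Thus all pairs are tied in every good edge containing~$x$. The same then holds for every good edge $e\not\In X$: choose $u\in e\sm X$, and use $(\ast)$ with $P=\{u\}$ to join $e$ to a good edge containing $u$ and~$x$.

\step{Step 4: conclusion.}
Put $g(v):=\lambda(x,v)$ for $v\in V$. If $u\notin X$ and $v\in V$, then $x,u,v$ lie in a common good edge, since $k-1\ge3$. So $\lambda(u,v)=g(v)-g(u)$ by~\eqref{eq:add}. Using \eqref{eq:add} again, we obtain $\lambda_e(v,v')=g(v')-g(v)$ for all good edges $e\not\In X$ and all $v,v'\in e$. Exchanging two vertices $v,v'$ in positions $i,j$ of an arc $v_1\dots v_k$ also increases $\sum_{l=1}^{k-1}l\,g(v_l)=\sum_{l=1}^{k}l\,g(v_l)$ by $(i-j)(g(v')-g(v))$. So after subtracting a trivial function, we may assume that $\vp$ is constant on the tuples inside each good edge $e\not\In X$. As at the end of Step~3, $(\ast)$ shows that this constant does not depend on~$e$, and we may assume that it is~$0$.

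It follows that every tuple $S$ with $\vp(S)\ne0$ lies in at least $\alpha n-|X|\ge\alpha n/2$ bad edges. Each edge contains $k!$ tuples, so there are at most $2\,k!\,t/(\alpha n)$ such tuples.
\end{proof}

\subsection{Rigidity for $k=3$}
In this subsection, $k=3$. A \emph{tripartition} is a partition $\cP=(V_1,V_2,V_3)$ of $V$ into parts of size at least $n/4$. A triple is \emph{rainbow} if it meets all three parts. Define $\tau_\cP\colon T\to\bZ_3$ by $\tau_\cP(uv):=1$ and $\tau_\cP(vu):=-1$ for $u\in V_1$ and $v\in V_2$, and by $\tau_\cP:=0$ elsewhere. Then
$$\tau_\cP(\partial(uvw))=\tau_\cP(vu)+\tau_\cP(vw).$$
This equals $1$ on all arcs of edges of the form $V_1V_1V_2$, and $-1$ on all arcs of edges of the form $V_1V_2V_2$. It vanishes on the arcs of all other non-rainbow edges. On the arcs of a rainbow edge, it takes all three values.

Let $D_{ij}\in\bZ_3$ be the number of edges of the form $V_iV_iV_j$ minus the number of edges of the form $V_iV_jV_j$, so $D_{ji}=-D_{ij}$. If $G$ has no rainbow edge, then for every orientation $\sigma$ of $G$ we have, in~$\bZ_3$,
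\begin{equation}\label{eq:D}
\tau_\cP(\partial\sigma)=D_{12}\qquad\text{and}\qquad\sum_{v\in V_i}d_G(v)=D_{i-1,i}-D_{i,i+1},
\end{equation}
where $d_G(v)$ is the degree of $v$ and indices are taken modulo~$3$.

\begin{lemma}\label{lem:three}
Let $\vp\colon T\to A$ with $t:=\bad(\vp)\le n^{7/4}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If any three pairs have at least $\alpha n$ common neighbours, then $\vp$ differs from a trivial function on $O(t/n)$ tuples.
\item If $\delta(G)\ge2n/3-3$, then for some tripartition~$\cP$, the function $\vp$ differs from a $\tau_\cP$-trivial function on $O(t/n)$ tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\alpha\le1/10$. Then in both cases any two pairs have at least $\alpha n$ common neighbours. Call a pair \emph{light} if it lies in fewer than $\alpha n/10$ bad edges, and call a vertex \emph{clean} if all pairs containing it are light. All but $O(t/n)=o(n)$ pairs are light, so it suffices to determine $\vp$ on light pairs.

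Let $\rho(uv):=(3\vp(uv),\vp(uv)+\vp(vu))$. If $uvw$ is a good edge with value $f$, then $\vp(vw)=\vp(uv)+f$, $\vp(vu)=\vp(wv)+f$ and $3f=0$. Hence $\rho(uv)=\rho(vw)$. If $uv$ and $uv'$ are light, there is a vertex $w$ for which $wuv$ and $wuv'$ are good edges, so $\rho(uv)=\rho(wu)=\rho(uv')$. Similarly, $\rho(uv)=\rho(u'v)$ if $uv$ and $u'v$ are light. For arbitrary light pairs $uv$ and $u'v'$, a further clean vertex $y$ gives $\rho(uv)=\rho(uy)=\rho(u'y)=\rho(u'v')$. Thus $\rho$ has a constant value $(\rho_1,\rho_2)$ on light pairs, and $2\rho_1=3\rho_2$. After subtracting the constant $\rho_1-\rho_2$ from $\vp$, we have $3\vp(uv)=0$ and $\vp(vu)=-\vp(uv)$ for all light pairs. Consequently,
\begin{equation}\label{eq:cocycle}
\vp(uw)-\vp(vw)=\vp(vu)-\vp(uv)=\vp(uv)\quad\text{if $uv$ is light and $uvw$ is a good edge.}
\end{equation}
Fix a clean vertex $x$, and put $g(v):=\vp(xv)$ and $g(x):=0$. The function $uv\mapsto g(v)-g(u)$ is trivial. Subtracting it preserves the above properties, so we may assume that $\vp$ vanishes on all tuples containing~$x$. By~\eqref{eq:cocycle}, we then have $\vp(uw)=0$ whenever $uxw$ is a good edge.

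In case~(i), given a light pair $uv$ avoiding $x$, choose $w$ such that $uxw$, $vxw$ and $uvw$ are good edges. Then \eqref{eq:cocycle} gives $\vp(uv)=0$, as required.

Now consider case~(ii). For a light pair $uv$, let $Y_{uv}$ be the set of vertices $w$ such that $w$ is not clean or $uvw$ is not a good edge. Then $|Y_{uv}|\le0.35n$. Let $F$ be the graph of light pairs $uv$ with $\vp(uv)\ne0$. We may assume that $F$ has an edge. The vertex $x$ is isolated in~$F$, and $N_F(u)\In Y_{ux}$ for $u\ne x$. So all degrees of $F$ are at most $0.35n$.

If $uv\in F$, then by \eqref{eq:cocycle} each of the at least $0.3n$ vertices $w\notin Y_{uv}\cup N_F(v)$ satisfies $\vp(uw)=\vp(uv)$ and lies in $N_F(u)$. Any two such subsets of $N_F(u)$ intersect. Therefore each non-isolated vertex $u$ has degree at least $0.3n$, and $\vp(uv)$ has the same value $\lambda_u\ne0$ for all $v\in N_F(u)$.

Let $uv$ be a light pair of non-isolated vertices. If $uv\in F$, then $\lambda_v=-\lambda_u\ne\lambda_u$. If $uv\notin F$, then $u$ and $v$ have a common neighbour in~$F$, as otherwise \eqref{eq:cocycle} would give $N_F(u)\cup N_F(v)\In Y_{uv}$. So in this case $\lambda_v=\lambda_u$. Now choose a clean non-isolated vertex $u_0$ and put $\lambda:=\lambda_{u_0}$. Let $V_1:=\{u:\lambda_u=\lambda\}$ and $V_2:=\{u:\lambda_u=-\lambda\}$, and let $V_3$ be the set of isolated vertices. These sets partition~$V$. Each of $V_1,V_2$ is the $F$-neighbourhood of any clean vertex in the other, so both have size between $0.3n$ and $0.35n$. Thus $\cP:=(V_1,V_2,V_3)$ is a tripartition, and $\vp=\tau_\cP\lambda$ on all light pairs.
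\end{proof}

\begin{lemma}\label{lem:threeexact}
There is an absolute constant $\alpha_0>0$ with the following property. If $G$ is a divisible $3$-graph with $\delta(G)\ge\lfloor2n/3\rfloor-2$, then there is $\tau\colon T\to\bZ_3$ such that $G$ is $(\alpha_0,\tau)$-rigid and $\tau(\partial\sigma)=0$ for some orientation $\sigma$ of~$G$.
\end{lemma}

\begin{proof}
Choose a tripartition $\cP=(V_1,V_2,V_3)$ with the fewest rainbow edges, and put $\tau:=\tau_\cP$. Let $\vp\colon T\to A$ with $t:=\bad(\vp)\le n^{3/2}$. By Lemma~\ref{lem:three}(ii), outside $O(t/n)$ tuples $\vp$ is the sum of a trivial function and some $\tau_{\cP'}\lambda'$. If $\lambda'=0$, then $\vp$ is as required for rigidity. Otherwise, every rainbow edge of $\cP'$ is bad for $\vp$ or contains one of these tuples. By the choice of $\cP$, this implies $\bad(\tau)=O(t)$.

We can therefore apply Lemma~\ref{lem:three}(ii) to $(\vp,\tau)\colon T\to A\times\bZ_3$. Outside $O(t/n)$ tuples, we obtain
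$$\vp=\vp_0+\tau_{\cP''}\lambda\qquad\text{and}\qquad\tau=\vp_1+c\,\tau_{\cP''},$$
where $\vp_0$ and $\vp_1$ are trivial, $3\lambda=0$ and $c\in\bZ_3$. Some rainbow triple $uvw$ of $\cP$ contains none of the exceptional tuples. The sum of $\tau$ over $uv,vw,wu$ is non-zero, whereas that of $\vp_1$ is zero. So $c=\pm1$, and $\vp=(\vp_0-c\vp_1\lambda)+\tau c\lambda$ outside $O(t/n)$ tuples. This proves rigidity.

If $\cP$ has a rainbow edge, we can orient it last and achieve $\tau(\partial\sigma)=0$. So suppose that it has none. By~\eqref{eq:D} and divisibility, $D_{12}=D_{23}=D_{31}$, and we must show that this value is zero. For this purpose we may relabel the parts so that their sizes satisfy $n_1\ge n_2\ge n_3$. A pair meeting $V_2$ and $V_3$ has at most $n-n_1-2$ neighbours. Hence $n_1=\lceil n/3\rceil$, and all triples of the forms $V_2V_2V_3$ and $V_2V_3V_3$ are edges. Thus $D_{23}=n_2n_3(n_2-n_3)/2$, which vanishes if $n_2=n_3$. If $n_2>n_3$, then $n_2=n_1$, since otherwise $n\le3n_1-3$. The same argument with $V_1$ and $V_2$ interchanged then gives $D_{13}=D_{23}$. So $D_{23}=D_{31}=-D_{23}$, and again $D_{23}=0$.
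\end{proof}

\subsection{Counting functions with few bad edges}
The next lemma will let us take union bounds over all non-trivial obstructions.

\begin{lemma}\label{lem:count}
Fix a finite abelian group $A$ and $\gamma\in(0,1)$, and suppose that $G$ is $(\alpha,\tau)$-rigid. Let $\cF$ be a set of functions $T\to A$ such that none is $\tau$-trivial and no two differ by a trivial function. Then $\sum_{\vp\in\cF}(1-\gamma)^{\bad(\vp)}\le\eul^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Let $N_t$ be the number of $\vp\in\cF$ with $\bad(\vp)=t$. By rigidity, $N_t=0$ for $t<\alpha n$. So it suffices to prove that $N_t\le\eul^{\gamma t/2}$ for all $t\ge\alpha n$. For $t\le n^{3/2}$ this holds, since rigidity gives $N_t\le|A|(|A||T|)^{t/(\alpha n)}$.

Let $t>n^{3/2}$ and $\bad(\vp)=t$. Choose a sequence $W$ of $m:=\lceil\log^2n\rceil$ independent uniformly random vertices. For a tuple $U$, let $w(U)$ be the first neighbour of $U$ in~$W$. Call $U$ \emph{exceptional} if $w(U)$ does not exist or $U+w(U)$ is bad. Given that it exists, $w(U)$ is a uniformly random neighbour of~$U$. So the expected number of exceptional tuples is at most $k!\,t/(\alpha n)+|T|(1-\alpha)^m\le k!\,t/(\alpha n)+1$. Fix $W$ for which their number is at most this bound.

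We claim that $\vp$ is determined by $W$, the exceptional tuples, its values on them, and its values on the tuples with at most one vertex outside~$W$. Indeed, let $U=u_1\dots u_{k-1}$ be a non-exceptional tuple with $j\ge2$ vertices outside~$W$. Let $a$ be an arc of the good edge $U+w(U)$ with both ends outside $W$, and let $U':=u_2\dots u_{k-1}w(U)$. Then $\vp(U)=\vp(U')-\vp(\partial a)$. The head and tail of $a$ have $j-1$ vertices outside~$W$. Either the same is true of $U'$, or $U'$ has $j$ such vertices and the first of them appears earlier than in~$U$. The claim follows by induction. Therefore
\[N_t\le n^m\,(|A||T|)^{k!t/(\alpha n)+1}\,|A|^{knm^{k-2}}=\eul^{o(t)}.\qedhere\]
\end{proof}

\subsection{Gadgets}
A \emph{gadget} for $z\in\bZ^T$ is a set $H\In G$ with two orientations $\sigma^-,\sigma^+$ such that $\partial\sigma^+-\partial\sigma^-=z$. Interchanging the two orientations gives a gadget for~$-z$. Throughout this subsection we assume that $\delta(G)\ge\alpha n$ and, if $k=3$, that any two pairs have at least $\alpha n$ common neighbours.

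\begin{lemma}\label{lem:gadget}
There are constants $M,L,r\in\mathbb N$ with $k\mid M$, and a graph $\Gamma$ on $T$ with independence number at most~$r$, such that the following holds. For each edge $SS'$ of $\Gamma$, there is a random gadget $H$ for $M([S']-[S])$ which always has at most $L$ edges and satisfies
\begin{equation}\label{eq:spread}
\pr[e\in H]\le Ln^{|e\cap S|-k}+Ln^{|e\cap S'|-k}\quad\text{for all }e\in G.
\end{equation}
\end{lemma}

\begin{proof}
Choose a large constant $m$, then a sufficiently small $\eps>0$, and then a sufficiently small $\eta>0$.

\step{Step 1: octahedra.}
Let $Z\In e\in G$. An \emph{octahedron} at $(e,Z)$ is an injection $z\mapsto z'$ from $Z$ to $V\sm e$ such that $e_I:=(e\sm I)\cup\{z':z\in I\}$ is an edge for all $I\In Z$. If $a$ is an arc of $e$, let $a_I$ be the corresponding arc of~$e_I$. Suppose that both ends of $a$ lie in~$Z$. Then $\sum_{I\In Z}(-1)^{|I|}\partial a_I=0$, because the heads cancel in pairs, and so do the tails. If $b$ is another such arc, we obtain
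$$\partial a-\partial b=\sum_{\emptyset\ne I\In Z}(-1)^{|I|+1}(\partial a_I-\partial b_I).$$
So the edges $e_I$ with $I\ne\emptyset$ form a gadget for $\partial a-\partial b$. We call $(e,Z)$ \emph{rich} if it has at least $\eta n^{|Z|}$ octahedra. Richness is inherited by subsets of~$Z$.

Let $x\in O\In V$ with $j:=k-|O|\ge1$. We claim that there are at most $\eps n^j/k$ edges $e\supseteq O$ for which $(e,(e\sm O)+x)$ is not rich. Suppose otherwise, and let $B\In V^j$ be the set of all orderings of $e\sm O$ for such edges~$e$. For $x'\in V$, let $B_{x'}$ consist of those $\mathbf y\in B$ for which $x'$ is a neighbour of $(O-x)\cup\mathbf y$. The average density of $B_{x'}$ in $V^j$ is at least $\alpha\eps/k$. Consider the triples $(x',\mathbf y,\mathbf y')$ such that $B_{x'}$ contains all $2^j$ sequences which agree with $\mathbf y$ or $\mathbf y'$ in each coordinate. By $j$ applications of the Cauchy--Schwarz inequality and by convexity, there are at least $(\alpha\eps/k)^{2^j}n^{2j+1}$ of them. All but $O(n^{2j})$ give an octahedron at the non-rich pair $(O\cup\mathbf y,\mathbf y+x)$. So there are at most $\eta n^{2j+1}+O(n^{2j})$ of them, a contradiction.

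If $k=3$, we also claim that each pair $xy$ lies in at most $\eps n$ edges $e$ for which $(e,e)$ is not rich. Suppose otherwise, and let $B$ be the set of third vertices of these edges. For each $w\in B$ there are at least $\alpha^2n^2$ pairs $(x',y')$ for which $xy'w$, $x'yw$ and $x'y'w$ are edges: choose $y'$ first, and then a common neighbour $x'$ of $yw$ and $y'w$. By the Cauchy--Schwarz inequality, there are at least $\eps^2\alpha^4n^4$ quadruples $(w,w',x',y')$ with $w,w'\in B$ such that $(x',y')$ works for both $w$ and~$w'$. All but $O(n^3)$ of them give an octahedron at $(xyw,xyw)$, which is again a contradiction.

Given a tuple $S$, call a set $Z$ \emph{admissible} if $|Z\cap S|\le1$ or $k=3$. Call an edge $e$ \emph{poor} if $(e,Z)$ is not rich for some admissible $Z\In e$. The two claims show that, for each $O\In S$, there are at most $\eps n^{k-|O|}$ poor edges $e$ with $e\cap S=O$. (For $O=\emptyset$, sum the first claim over all singletons.)

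\step{Step 2: moving a tuple into a random set.}
Call $W\in V^m$ \emph{suitable} for $S$ if it consists of distinct vertices outside~$S$, every $(k-1)$-subset of $S\cup W$ has a neighbour in~$W$, and $S\cup W$ contains no poor edge. A uniformly random $W$ fails to be suitable with probability at most
$$o(1)+(m+k)^{k-1}(1-\alpha)^{m-k}+(m+k)^kk!\,\eps\le1/2.$$
Let $W$ be suitable. An \emph{admissible difference} is a vector $\partial a-\partial b$, where $a$ and $b$ are arcs of the same edge inside $S\cup W$ and the set of all ends of $a$ and $b$ is admissible. We claim that $[S]$ lies in the rational span of the admissible differences and the vectors $[U]$ with $U\In W$.

Let $\theta\colon T\to\bQ$ vanish on all these vectors. It suffices to show that $\theta(U)=0$ for all tuples $U\In S\cup W$. We use induction on the size of $O:=U\cap S$, the case $O=\emptyset$ being given. Let $O\ne\emptyset$, and let $e\In S\cup W$ be any edge with $e\cap S=O$. We first show that $\theta(\partial a)=0$ for every arc $a$ of $e$ which has an end in~$W$.

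If $|O|=1$ or $k=3$, then $\theta(\partial a)$ is the same for all arcs of $e$, so it is zero by~\eqref{eq:rot}. Suppose that $|O|\ge2$ and $k\ge4$. For $x\in O$, all arcs of $e$ with one end in $W$ and the other in $W+x$ have a common value~$f_x$. Given distinct $x,x'\in O$, take $w\in e\cap W$ and an ordering $Q$ of $e-w$ which starts with $x$ and ends with~$x'$. By induction,
$$f_x=\theta(\partial(Qw))=-\theta(Q)\qquad\text{and}\qquad f_{x'}=\theta(\partial(wQ))=\theta(Q).$$
So $f_x=-f_{x'}$. If $|O|\ge3$, this forces all $f_x$ to vanish. If $|O|=2$, then $e$ has an arc with both ends in $W$, so also $f_x=f_{x'}$, and again all $f_x$ vanish.

Now append to $U$ a neighbour in $W$ and delete the first vertex. By what we have just shown, this does not change the value of~$\theta$. We repeat this until a vertex of $O$ is deleted, and conclude that $\theta(U)=0$. This proves the claim.

The \emph{pattern} of $(S,W)$ is the $k$-graph $G[S\cup W]$, with its vertices labelled by their positions in the sequence~$SW$. The number $K$ of labelled $k$-graphs on $m+k-1$ vertices is a constant. For each pattern which can occur, fix one representation of $[S]$ as in the claim, and clear all denominators. We obtain a constant $M$, divisible by~$k$, such that
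\begin{equation}\label{eq:rep}
M[S]=\rho+(\text{a sum of $O(1)$ admissible differences}),
\end{equation}
where $\rho\in\bZ^T$ depends only on $W$ and the pattern of $(S,W)$.

\step{Step 3: the graph $\Gamma$.}
Join distinct $S,S'\in T$ if there are at least $n^m/(8K)$ sequences $W$ which are suitable for both and give the same pattern for both. Each tuple determines a set of at least $n^m/2$ pairs consisting of a suitable sequence and its pattern. For $4K$ pairwise non-adjacent tuples, the union of these sets would have size at least $2Kn^m-\binom{4K}{2}n^m/(8K)>Kn^m$, which is impossible. So we can take $r:=4K$.

Given an edge $SS'$ of $\Gamma$, choose one of its sequences $W$ uniformly at random. By~\eqref{eq:rep}, $M([S']-[S])$ is a sum of $O(1)$ differences $\partial a-\partial b$. For each of them, the underlying edge $e$ lies in $S\cup W$ or $S'\cup W$, and $(e,Z)$ is rich, where $Z$ is the set of ends of $a$ and~$b$. For each difference in turn, choose an octahedron at $(e,Z)$ uniformly from those whose new vertices avoid $S\cup S'\cup W$ and all earlier new vertices. There are at least $\eta n^{|Z|}/2$ choices. The resulting gadgets are edge-disjoint, so their union $H$ is a gadget for $M([S']-[S])$ with $O(1)$ edges.

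List $W$ and all new vertices in the order in which they were chosen. This list has bounded length, and any given list of length $\ell$ occurs with probability $O(n^{-\ell})$. So any $j$ given vertices all appear in it with probability $O(n^{-j})$. An edge $e$ can only lie in $H$ if all of $e\sm S$ or all of $e\sm S'$ appears. This gives~\eqref{eq:spread}.
\end{proof}

\begin{lemma}\label{lem:partition}
For every $r$ there is $c>0$ such that the vertex set of any graph $\Gamma$ with independence number at most $r$ can be partitioned into at most $r$ sets $U$, each satisfying $e_\Gamma(X,U\sm X)\ge c|X||U\sm X|$ for all $X\In U$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being vacuous. Start with $U_0:=V(\Gamma)$. As long as some vertex of $U_0$ is non-adjacent to at least $|U_0|/4$ other vertices of $U_0$, replace $U_0$ by the set of these vertices. Each step decreases the independence number of $\Gamma[U_0]$, so we finish with $|U_0|\ge4^{-r}|V(\Gamma)|$. Let $U$ consist of $U_0$ and all vertices with at least $|U_0|/r$ neighbours in~$U_0$. An independent set of size $r$ outside $U$ could be extended by a vertex of~$U_0$. So the induction hypothesis applies to $\Gamma-U$.

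Let $X\In U$. By symmetry, we may assume that $|X\cap U_0|\le|U_0|/2$. Then every vertex of $X\cap U_0$ has at least $|U_0|/4$ neighbours in $U_0\sm X$. If $|X\cap U_0|\ge|U_0|/(2r)$, this gives $e_\Gamma(X,U\sm X)\ge|U_0|^2/(8r)$. Otherwise, every vertex of $X\sm U_0$ has at least $|U_0|/(2r)$ neighbours in $U_0\sm X$, and so $e_\Gamma(X,U\sm X)\ge|X||U_0|/(4r)$. Either bound suffices.
\end{proof}

With $M$ as in Lemma~\ref{lem:gadget}, we say that a gadget for $M([S']-[S])$ goes \emph{from $S$ to $S'$}. It \emph{enters} a set $X\In T$ if $S\notin X$ and $S'\in X$.

\begin{lemma}\label{lem:network}
There is a constant $\beta\in(0,1)$ such that the following holds for every $\tau\colon T\to\bZ_k$. There are a partition of $T$ into $s=O(1)$ classes $T_1,\dots,T_s$, on each of which $\tau$ is constant, and a family of edge-disjoint gadgets with the following properties. Each gadget has at most $L$ edges and goes between two tuples in the same class. For all $i$ and all $X\In T_i$, at least $\beta n\mu(X)$ gadgets enter $X$, where $\mu(X):=\min\{|X|,|T_i\sm X|\}$.
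\end{lemma}

\begin{proof}
Obtain the classes by applying Lemma~\ref{lem:partition} to the subgraphs of $\Gamma$ induced by the level sets of~$\tau$. Let $N:=\lfloor\zeta n\rfloor$ for a small constant $\zeta>0$. Each tuple $S$ chooses $N$ tuples from its own class, uniformly and independently. Each choice $S'$ with $SS'\in\Gamma$ creates a \emph{request} for a gadget from $S$ to~$S'$. The expected number of requests entering $X\In T_i$ is $Ne_\Gamma(X,T_i\sm X)/|T_i|\ge cN\mu(X)/2$. At most $2s|T|^j$ sets $X$ have $\mu(X)=j$. So by Chernoff's bound and a union bound, we can fix the requests so that at least $cN\mu(X)/4$ of them enter each $X$, and each tuple is involved in at most $3N$ of them.

For each request, independently choose a gadget as in Lemma~\ref{lem:gadget}. There are $O(n^{k-1-j})$ tuples which meet a given edge $e$ in $j$ vertices. So by~\eqref{eq:spread}, the expected number of chosen gadgets containing $e$ is at most
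$$3NL\sum_{S\in T}n^{|e\cap S|-k}=O(N/n)\le\frac1{8L},$$
provided that $\zeta$ is small enough. For each pair of requests, consider the event that their gadgets share an edge. The probabilities of the events involving any given request sum to at most~$1/8$. Thus each event has probability at most $1/8$, and is mutually independent of all events outside a family whose probabilities sum to at most~$1/4$. By the asymmetric form of the Lov\'asz local lemma (see~\cite{MR}), with positive probability none of these events occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Take $M,L,\beta$, the classes $T_1,\dots,T_s$ and the gadgets from Lemmas~\ref{lem:gadget} and~\ref{lem:network}. Let $\pi\colon\bZ^T\to\bZ^s$ be the map which sums the coordinates in each class, and let
$$\Lambda:=\{z\in(M\bZ)^T:\pi(z)=0\}.$$
We will find an orientation $\sigma$ for which $\partial\sigma$ is a small vector in~$\Lambda$, and then correct it using the gadgets.

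\step{Step 1: balancing the classes.}
We claim that, for some constant $C$, a uniformly random orientation $\sigma$ of $G$ satisfies
\begin{equation}\label{eq:flux}
\pr[\pi(\partial\sigma)=0]\ge n^{-C}.
\end{equation}
Number the arcs of each edge $e$ as $a_1(e),\dots,a_{k!}(e)$. The \emph{type} of $e$ is the sequence $y=(y_1,\dots,y_{k!})$ with $y_j:=\pi(\partial a_j(e))$. There are $O(1)$ types, and $\sum_jy_j=0$ by~\eqref{eq:rot}. Let $N_y$ be the number of edges of type $y$. Given an orientation, let $N_{y,j}$ be the number of these edges which receive their $j$th arc.

Among all orientations $\sigma$ with $\tau(\partial\sigma)=0$, choose one which minimises $\sum_{y,j}N_{y,j}^2$. Changing $k$ edges of the same type from their $j$th arc to their $j'$th arc preserves $\tau(\partial\sigma)$, since $\tau$ is constant on classes. Hence $|N_{y,j}-N_{y,j'}|\le k$ for all $y,j,j'$. It follows that the vector
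$$z:=\pi(\partial\sigma)=\sum_{y,j}(N_{y,j}-N_y/k!)\,y_j$$
has bounded entries. Let $\Lambda'\In\bZ^s$ be the group generated by the vectors $y_j-y_{j'}$ for the types $y$ with $N_y\ge\sqrt n$. The function $\vp\colon T\to\bZ^s/\Lambda'$ given by $\vp(S):=\pi([S])+\Lambda'$ has only $O(\sqrt n)$ bad edges. By rigidity, it is $\tau$-trivial. So $\vp(\partial\sigma)=0$ by~\eqref{eq:triv}, which means that $z\in\Lambda'$. There are only boundedly many possibilities for $z$ and for the set of generators, so $-z$ is a sum of $O(1)$ generators. Thus, by reorienting $O(1)$ edges, we can achieve $\pi(\partial\sigma)=0$ with $N_{y,j}=N_y/k!+O(1)$ for all $y$ and~$j$.

In a uniformly random orientation, the vectors $(N_{y,j})_j$ are independent and multinomially distributed. The most likely value of each has probability at least $(N_y+1)^{-k!}$, and its entries differ by at most one. Moving one unit between two entries changes the probability by a factor of at most $N_y+1$. So the counts we have just found occur with probability $n^{-O(1)}$, which proves~\eqref{eq:flux}.

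\step{Step 2: a random partial orientation.}
Put $\kappa:=(4\,k!)^{-L}$, $p:=\kappa\beta/6$ and $M':=M\cdot(8^s)!$. Write $\|\cdot\|$ for the distance to $0$ in $\bR/\bZ$, and $\mathbf e(x):=\eul^{2\pi ix}$. Choose a constant $\gamma\in(0,1)$ such that $|\sum_j\mathbf e(x_j)|\le(1-\gamma)k!$ whenever $x_1,\dots,x_{k!}\in\bR/\bZ$ and $\|x_1-x_2\|\ge1/(2M')$. Let $A$ be the subgroup of $\bR/\bZ$ of order~$M'$. Let $\cF$ be a set of representatives, modulo trivial functions, of the functions $T\to A$ which are not $\tau$-trivial.

Take a uniformly random orientation $\sigma$ of~$G$. Independently, colour each edge red, green or blue, with probabilities $p$, $(1-p)/2$ and $(1-p)/2$. Let $\sigma_0$ be the restriction of $\sigma$ to the green and blue edges. Call a gadget \emph{ready} if all its edges are blue and are oriented according to its orientation~$\sigma^-$. Let $\bad_{\rm red}(\vp)$ be the number of red edges which are bad for~$\vp$. The following statements hold with probability $1-\eul^{-\Omega(n)}$.
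\begin{enumerate}[label=(\alph*)]
\item The arcs of the green edges form a weakly connected digraph on $T$.
\item For all $i$ and all $X\In T_i$, at least $3pn\mu(X)$ ready gadgets enter $X$.
\item Every tuple lies in at most $2pn$ red edges, and $\|\partial\sigma_0\|_\infty\le pn$.
\item $\sum_{\vp\in\cF}(1-\gamma)^{\bad_{\rm red}(\vp)}\le\eul^{-\Omega(n)}$.
\end{enumerate}
For (a), consider the non-empty sets $X\In T$ which avoid a fixed tuple, and view their indicator functions $1_X$ as maps to $\bZ_{k+1}$. All $\tau$-trivial maps to $\bZ_{k+1}$ are constant, so Lemma~\ref{lem:count} applies to these functions. Every edge which is bad for $1_X$ has an arc between $X$ and $T\sm X$. So the probability that no green edge receives such an arc is at most $(1-1/(4\,k!))^{\bad(1_X)}$, and (a) follows by a union bound. For (b), note that the gadgets are ready independently, each with probability at least~$\kappa$, and use Chernoff's bound and a union bound as in Lemma~\ref{lem:network}. Statement (c) follows from Hoeffding's inequality, since by~\eqref{eq:rot} each coordinate of $\partial\sigma_0$ is a sum of at most $n$ independent variables in $[-1,1]$ with mean zero. Finally, the sum in (d) has expectation $\sum_{\vp\in\cF}(1-p\gamma)^{\bad(\vp)}$, so (d) follows from Lemma~\ref{lem:count} and Markov's inequality.

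Let $q$ be the conditional probability that $\pi(\partial\sigma)=0$, given the colouring and~$\sigma_0$. By~\eqref{eq:flux}, we have $q\ge n^{-C}/2$ with probability at least $n^{-C}/2$. So we can fix a colouring and an orientation $\sigma_0$ which satisfy (a)--(d) and $q\ge n^{-C}/2$. From now on, only the arcs of the red edges are random.

\step{Step 3: orienting the red edges.}
We show that $\pr[\partial\sigma\in\Lambda]>0$. Let $\Xi$ be the compact group of all $\xi\colon T\to\bR/\bZ$ such that $M\xi$ is constant on each class. This is the dual group of $\bZ^T/\Lambda$. So, integrating with respect to the Haar probability measure,
\begin{equation}\label{eq:fourier}
\pr[\partial\sigma\in\Lambda]=\int_\Xi\ex[\mathbf e(\xi(\partial\sigma))]\,d\xi.
\end{equation}
Let $\Xi_1\In\Xi$ be the group of functions which are constant on each class. It has finite index. Let $\Xi_0$ be the group generated by $\Xi_1$ and the trivial functions, which lie in $\Xi$ as $k\mid M$. Note that $\Xi_0$ contains all $\tau$-trivial functions. By~\eqref{eq:triv}, the integrand in \eqref{eq:fourier} has the same average over $\Xi_0$ as over $\Xi_1$, and this average is~$q$.

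Now let $\xi\in\Xi\sm\Xi_0$. The function $M\xi$ takes at most $s$ values. By Dirichlet's approximation theorem, there is $1\le j\le8^s$ with $\|jM\xi(S)\|\le1/8$ for all $S\in T$. Hence $\xi=\vp+\theta$, where $jM\vp=0$, $\theta\in\Xi_1$ and $\|\theta(S)\|\le1/(8jM)$ for all~$S$. In particular, $\vp$ takes values in~$A$. If an edge is bad for $\vp$, then it has arcs $a,b$ with $\|\vp(\partial a-\partial b)\|\ge1/(jM)$, and so
$$\|\xi(\partial a-\partial b)\|\ge\frac1{jM}-\frac4{8jM}\ge\frac1{2M'}.$$
As the red edges are oriented independently, it follows that
$$|\ex[\mathbf e(\xi(\partial\sigma))]|\le(1-\gamma)^{\bad_{\rm red}(\vp)}.$$
The function $\vp$ lies in the coset $\xi+\Xi_0$ and is not $\tau$-trivial. Its representative in $\cF$ lies in the same coset and has the same bad edges. So on each coset other than $\Xi_0$, the integrand is bounded in absolute value by a term of the sum in~(d), and different cosets use different terms. Therefore
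$$[\Xi:\Xi_0]\cdot\pr[\partial\sigma\in\Lambda]\ge q-\eul^{-\Omega(n)}>0.$$

\step{Step 4: removing the error.}
Fix the arcs of the red edges so that $\partial\sigma\in\Lambda$, and write $\partial\sigma=Mz$. Then $z$ sums to zero on each class, and $\|z\|_\infty\le3pn$ by~(c). Thus $|\sum_{S\in X}z(S)|\le3pn\mu(X)$ for all $i$ and all $X\In T_i$. View each ready gadget from $S$ to $S'$ as a directed edge of capacity one. By (b) and the integral max-flow min-cut theorem, there is a set of ready gadgets whose vectors $[S']-[S]$ sum to~$-z$. Changing each of them from $\sigma^-$ to $\sigma^+$ gives an orientation $\sigma'$ of $G$ with $\partial\sigma'=0$. The green edges were not affected, so by (a) the arcs of $\sigma'$ form a weakly connected digraph on~$T$. Hence $G$ has an Euler tour.\qed

\subsection{Proofs of Theorems~\ref{thm:exact}, \ref{thm:common} and~\ref{thm:links}}
Theorem~\ref{thm:links} is immediate from Lemma~\ref{lem:links} and Theorem~\ref{thm:rigid}.

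\begin{proof}[Proof of Theorem~\ref{thm:common}]
For $k=3$, apply Lemma~\ref{lem:three}(i) and Theorem~\ref{thm:rigid} with $\tau=0$. For $k\ge4$, any two vertices of a link graph have at least $\alpha n$ common neighbours in it. So every link graph is $\alpha n$-edge-connected and contains a triangle, and Theorem~\ref{thm:links} applies (with a smaller~$\alpha$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $G$ be divisible with $\delta:=\delta(G)\ge\delta_k(n)$. If $k=3$, then any two pairs have at least $n/4$ common neighbours, so Lemma~\ref{lem:threeexact} and Theorem~\ref{thm:rigid} give an Euler tour.

Let $k\ge4$. Each link graph has $n':=n-k+2$ vertices and minimum degree at least $\delta\ge\lfloor n'/2\rfloor$. Any set of $j$ vertices with $1\le j\le\lfloor n'/2\rfloor$ sends at least $j(\delta-j+1)\ge\delta$ edges to its complement. So all link graphs are $\delta$-edge-connected. Next, consider any edge $e$ and three of its $(k-1)$-subsets. As $3(\delta-1)>n$, two of them, say $e-y$ and $e-z$, have a common neighbour $v\notin e$. Then $vyz$ is a triangle in $G(e\sm\{y,z\})$. There are $\Omega(n^k)$ edges, and each $(k-2)$-set lies in at most $n^2$ of them. So $\Omega(n^{k-2})$ link graphs contain a triangle, and Theorem~\ref{thm:links} gives an Euler tour.

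It remains to construct divisible $k$-graphs with $\delta(G)\ge\delta_k(n)-1$ and no Euler tour. (Equality then holds by the first part.) We will use the following observation. Let $U$ be a large set, and prescribe residues modulo $k$ for its elements, with sum zero. Then there is a $k$-graph on $U$ whose vertex degrees are $O(1)$ and have these residues.

To see this, let $u,u'\in U$ be distinct. Take a complete $k$-graph on $u$ and $k$ auxiliary vertices other than~$u'$, and replace $u$ with $u'$ in one edge. Modulo $k$, the degrees are now $-1$ at $u$, $1$ at $u'$, and $0$ elsewhere. Order $U$ as $u_1,u_2,\dots$, and for each $i<|U|$ in turn use at most $k-1$ such $k$-graphs with $(u,u')=(u_i,u_{i+1})$ to correct the degree of~$u_i$. The last degree is then automatically correct. We choose the auxiliary vertices greedily, so that each vertex is used $O(1)$ times and no two auxiliary vertices of the current $k$-graph lie in an earlier edge. Then no edge is repeated, which proves the observation.

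For $k\ge4$, split $V$ into $V_1$ and $V_2$ with $|V_2|=\lfloor(n-k)/2\rfloor+1$. Take all $k$-sets which do not have exactly one vertex in~$V_2$. Each $(k-1)$-set with at most one vertex in $V_2$ has at least $\min\{|V_1|-k+1,|V_2|-1\}=\delta_k(n)-1$ neighbours, and all others have $n-k+1$ neighbours. For each $v\in V_1$, make the degree of $v$ divisible by $k$ by deleting at most $k-1$ edges $v+S$ with $S\In V_2$, never using the same $S$ twice. The degrees in $V_2$ now sum to a multiple of~$k$. By the observation, we can obtain a divisible $k$-graph $G$ by deleting edges inside~$V_2$. Only $(k-1)$-sets with at least $k-2\ge2$ vertices in $V_2$ have lost neighbours, and each has lost $O(1)$. So $\delta(G)\ge\delta_k(n)-1$. No edge inside $V_1$ shares $k-1$ vertices with an edge meeting $V_2$, so $G$ has no Euler tour.

For $k=3$, take a tripartition $\cP$ with parts as equal as possible, and all triples which are not rainbow. Pairs meeting two parts have at least $n-2-\lceil n/3\rceil=\delta_3(n)$ neighbours, and all other pairs have $n-2$. Delete a matching of at most six edges so that $D_{12}=D_{23}=D_{31}=1$. By~\eqref{eq:D}, the degrees in each part now sum to a multiple of~$3$. So by the observation, we can obtain a divisible $3$-graph $G$ by deleting edges inside the parts. Pairs meeting two parts have lost at most one neighbour, and all other pairs have lost $O(1)$. So $\delta(G)\ge\delta_3(n)-1$. By~\eqref{eq:D}, every orientation $\sigma$ of $G$ has $\tau_\cP(\partial\sigma)=1$. Hence $\partial\sigma\ne0$, and $G$ has no Euler tour.
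\end{proof}

\end{document}
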